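\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wC}{\widehat{C}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\baselineskip=15pt
\title[Universality of Cartan matrices]{Universality of the Cartan matrices of algebras of finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that deciding whether a matrix is the Cartan matrix of an algebra of finite global dimension contains the representability problem for matroids. The answer depends on the characteristic, and it changes if one admits only graded or only split algebras.
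\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $A$ a basic finite-dimensional $k$-algebra with radical $J$ and a complete set of primitive orthogonal idempotents $e_x$. We call the indices $x$ \textit{vertices} and put $A(x,y)=e_xAe_y$. The \textit{Cartan matrix} of $A$ has as its $(x,y)$-entry the length of $A(x,y)$ as a right $A(y,y)$-module. The algebra is \textit{elementary} if $A/J$ is a product of copies of $k$, which is automatic when $k$ is algebraically closed. It is \textit{positively graded} if it has a grading $A=\bigoplus_{d\geq 0}A_d$ with $J=A_{>0}$. We are interested in the set
\[
\CC(k)=\{\text{Cartan matrices of elementary $k$-algebras of finite global dimension}\}.
\]
Its elements have determinant $\pm1$ by \cite{Eilenberg}, and the Cartan determinant conjecture predicts that the sign is always $+$. The conjecture is known in global dimension two \cite{Zacharia} and for positively graded \cite{Wilson,FZH}, left serial \cite{BFVZ}, quasi-hereditary \cite{BF} and representation-finite algebras \cite{Enomoto,ChenGuo}, see also \cite{LSZ}. In the opposite direction, every matrix in $SL_n(\Z)$ is the Euler matrix of a smooth finite-dimensional dg algebra \cite{Orlov}.

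For ordinary algebras, we know of no description of $\CC(k)$. Three questions come first.
\begin{enumerate}
\item Is $\CC(k)$ independent of $k$, at least for algebraically closed fields?
\item Does the Cartan matrix of a non-elementary algebra of finite global dimension belong to $\CC(k)$ for some field $k$?
\item Does each element of $\CC(k)$ come from a positively graded elementary algebra of finite global dimension?
\end{enumerate}
Positive answers to (1) and (2) would reduce the conjecture to complex algebras, and a positive answer to (3) would prove it for elementary algebras. The degenerations to monomial algebras in \cite{GHS} establish (3) for certain matrices. Algebras without positive gradings were constructed in \cite{BBFS}, but (3) allows one to replace an algebra by any other with the same Cartan matrix.

We answer all three questions in the negative. With each matroid we associate a matrix which lies in $\CC(k)$ exactly when the matroid is representable over $k$ (Theorem~\ref{thm:matroid}). From this we determine all possible sets of characteristics in which a given matrix occurs (Theorem~\ref{thm:char}) and settle (2) (Theorem~\ref{thm:nonsplit}). A second application of the same method settles (3) (Theorem~\ref{thm:graded}). We do not settle the Cartan determinant conjecture itself: all our matrices have determinant $1$.

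The method is to enlarge a matrix in such a way that finite global dimension forces prescribed multiplication maps to be bijective. It combines the homology of trivial extensions \cite{FGR} with Schofield's idea \cite{Schofield} of expressing the invertibility of a matrix by the vanishing of homology against a module of projective dimension one. The use of matroids follows the pattern of Mn\"ev's universality theorem \cite{Mnev}.

\section{The matrix of a system of tests}

From now on, all Cartan matrices have diagonal entries $1$, except in the proof of Theorem~\ref{thm:char}. Thus $A=S\oplus J$, where $S=\prod_x A(x,x)$ is a product of division algebras and $J=\bigoplus_{x\neq y}A(x,y)$. Unadorned tensor products are over $S$. We put
\[
T^A=\Tor^A_\ast(S,S),\qquad T^A(x,y)=e_xT^Ae_y.
\]
This is the homology of the bar complex, whose $n$th component is $J^{\otimes n}$ and whose differential is the alternating sum of the products of adjacent factors. The algebra $A$ has finite global dimension if and only if $T^A$ is finite-dimensional, and if and only if $T^A_n=0$ for some $n$. Suppose that $A=B\oplus M$, where $B$ is a subalgebra containing $S$ and $M\subset J$ is an $S$-bimodule with $JM=MJ=0$. The bar complex of $A$ is then a direct sum of tensor products of copies of $M$ and of the bar complex of $B$. Hence, as an ungraded $S$-bimodule,
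\begin{equation}\label{eq:trivial}
T^A\cong\bigoplus_{n\geq0}T^B\otimes(M\otimes T^B)^{\otimes n}.
\end{equation}

Let $G$ be a square matrix of non-negative integers with diagonal entries $1$, indexed by a finite set $I$. We write $x\to y$ if $x\neq y$ and $G_{xy}>0$. A \textit{chain} of length $n$ is a sequence $x_0\to x_1\to\dots\to x_n$, and a \textit{source} is a vertex $s$ for which there is no $x\to s$. We use the same language for the larger matrices below. For a source $s$, let $D(s)$ be the set of all $y\in I$ with $s\to y$.

A \textit{test} is a quadruple $t=(s,U,V,X)$ formed by a source $s$ and three pairwise disjoint subsets of $D(s)$, subject to the following conditions.
\begin{itemize}
\item[(T1)] We have $\sum_{u\in U}G_{su}=\sum_{v\in V}G_{sv}$, and for each $u\in U$ there is a $v\in V$ with $u\to v$.
\item[(T2)] No chain of length $2$ leads from $D(s)\setminus X$ to the set
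\[
W=\{w\in I\mid G_{wv}>0\text{ for some }v\in V\}.
\]
\end{itemize}
Observe that $W$ contains $U$ and $V$. When necessary, we add the index $t$ to the components of $t$. A \textit{system of tests} is a finite set $\TT$ of tests such that
\begin{itemize}
\item[(T3)] if $t,t'\in\TT$ and $X_t$ meets $U_{t'}\cup V_{t'}$, then $X_{t'}$ is empty.
\end{itemize}
An algebra $\Gamma$ with Cartan matrix $G$ \textit{passes} the test $t$ if there are elements $\gamma_{uv}\in\Gamma(u,v)$ such that the map
\begin{equation}\label{eq:test}
\bigoplus_{u\in U}\Gamma(s,u)\to\bigoplus_{v\in V}\Gamma(s,v),\qquad
(n_u)_u\mapsto\Big(\sum_{u}n_u\gamma_{uv}\Big)_v
\end{equation}
is bijective.

Given a system $\TT$, we enlarge $G$ in two steps. In both, the new diagonal entries are $1$ and all new entries that we do not mention are $0$. First, we add two vertices $z_t$ and $c_t$ for each $t\in\TT$ and define a matrix $C$ extending $G$ by
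\[
C_{xz_t}=\sum_{u\in U_t}G_{xu},\qquad C_{xc_t}=\sum_{v\in V_t}G_{xv}\qquad(x\in I,\ x\neq s_t),
\qquad C_{z_tc_t}=1.
\]
In particular, $C_{s_tz_t}=C_{s_tc_t}=0$. Second, we fix an integer $m\geq1$, add a vertex $r=r_{t,x}$ for each $t\in\TT$ and each $x\in X_t\cup\{s_t\}$, and define a matrix $\wC(m)$ extending $C$ by
\[
\wC(m)_{c_tr}=1,\qquad
\wC(m)_{rx}=\begin{cases}1&\text{if }x\in X_t,\\ m&\text{if }x=s_t.\end{cases}
\]

Write $\varepsilon_x$ for the standard column vectors and put
\[
\theta^t=\varepsilon_{z_t}+\sum_{v\in V_t}\varepsilon_v-\sum_{u\in U_t}\varepsilon_u.
\]
Comparing rows, and using (T1) in the row $s_t$, we find
\begin{equation}\label{eq:theta}
C\theta^t=C\varepsilon_{c_t}-\varepsilon_{c_t}.
\end{equation}
If $G$ is invertible, it follows that $(C^{-1})_{xc_t}=-\theta^t_x$ for $x\in I$. By (T3), the Schur complement of $C$ in $\wC(m)$ is then unipotent, so that $\det\wC(m)=\det C=\det G$.

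\begin{theo}\label{thm:tests}
Let $\TT$ be a system of tests for $G$.
\begin{itemize}
\item[a)] Let $A$ be an elementary algebra of finite global dimension with Cartan matrix $\wC(m)$. Then the algebra $\Gamma=\bigoplus_{x,y\in I}A(x,y)$ has finite global dimension and passes all tests of $\TT$.
\item[b)] Let $F$ be a division algebra of dimension $m$ over $k$. Let $\Gamma$ be a $k$-algebra of finite global dimension with Cartan matrix $G$ such that $\Gamma(x,x)=k$ if $x$ is one of the $s_t$ and $\Gamma(x,x)=F$ otherwise. Suppose that $\Gamma$ passes all tests of $\TT$ with elements $\gamma_{uv}$ which commute with $F$. Then $\wC(m)$ is the Cartan matrix of a $k$-algebra of finite global dimension, which is elementary if $F=k$.
\end{itemize}
\end{theo}

\begin{cor}\label{cor:tests}
The matrix $\wC(1)$ lies in $\CC(k)$ if and only if some elementary $k$-algebra of finite global dimension with Cartan matrix $G$ passes all tests of $\TT$.
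\end{cor}

\begin{proof}[Proof of the Corollary]
Take $m=1$ in a) and $F=k$ in b).
\end{proof}

\begin{proof}[Proof of the Theorem]
a) Let $\Lambda$ be the sum of the spaces $A(x,y)$, where $x$ and $y$ run through the vertices of $C$. Let $M$ be the sum of the spaces $A(c_t,r)$ and $A(r,x)$, where $r=r_{t,x}$. The only vertex $y$ with $y\to r$ is $c_t$, the only one with $r\to y$ is $x$, and $A(c_t,x)=0$. It follows that $JM=MJ=0$. Thus formula~\eqref{eq:trivial} applies, with $B$ the product of $\Lambda$ and of one copy of $k$ for each $r$. It shows that $T^\Lambda$ is finite-dimensional and that
\begin{equation}\label{eq:vanishing}
T^\Lambda(x,c_t)=0\qquad\text{for all }x\in X_t\cup\{s_t\}.
\end{equation}
Indeed, otherwise all tensor powers of $T^\Lambda(x,c_t)\otimes A(c_t,r)\otimes A(r,x)$ would be non-zero summands of $T^A$. A chain of $C$ ending in $I$ stays in $I$. Hence $T^\Gamma$ is a summand of $T^\Lambda$ and $\Gamma$ has finite global dimension.

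Now fix a test $t=(s,U,V,X)$ and drop the index $t$ from $z$, $c$ and $\theta$. Put $Y=D(s)\setminus X$. In the rest of the proof of a), chains are those of $C$. Let $Q_\ast$ be the minimal projective resolution of the simple left $\Lambda$-module at $c$. The multiplicity of $\Lambda e_y$ in $Q_n$ is
\[
\beta_n(y)=\dim T^\Lambda_n(y,c).
\]
We claim that
\begin{equation}\label{eq:betti}
\beta_3(y)=0\quad\text{and}\quad\beta_1(y)-\beta_2(y)=\theta_y\qquad\text{for all }y\in Y.
\end{equation}
First, there is no chain $y\to y'\to z$ with $y\in Y$. Indeed, we would have $y'=u$ or $y'\to u$ for some $u\in U$. In the first case, (T1) gives a chain $y\to u\to v$ with $v\in V$, and in the second case we have the chain $y\to y'\to u$. Both contradict (T2). So no chain of length $2$ leads from $Y$ to $W\cup\{z\}$. Each vertex $w$ with $w\to c$ lies in $W\cup\{z\}$, so there is no chain of length $3$ from $y$ to $c$. Thus the part of the bar complex computing $T^\Lambda(y,c)$ vanishes in degree $3$. It also vanishes in degree $0$. If we put $K=C-1$, we obtain $\beta_3(y)=0$ and
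\[
\beta_1(y)-\beta_2(y)=K_{yc}-(K^2)_{yc}.
\]
By~\eqref{eq:theta}, we have $K\varepsilon_c=\theta+K\theta$, and so $K\varepsilon_c-K^2\varepsilon_c=\theta-K^2\theta$. Since $\theta$ is supported in $W\cup\{z\}$, the $y$-entry of $K^2\theta$ vanishes. This proves~\eqref{eq:betti}.

Consider the exact sequence
\[
e_sQ_3\to e_sQ_2\stackrel{\partial}{\to}e_sQ_1\to e_sQ_0=\Lambda(s,c)=0.
\]
A summand $\Lambda e_y$ contributes to it only if $\Lambda(s,y)\neq0$. Then either $y\in Y$, or $y\in X\cup\{s\}$, or $y$ is one of the vertices $z_{t'}$, $c_{t'}$ with $t'\neq t$. In the second case all $\beta_n(y)$ vanish by~\eqref{eq:vanishing}. In the third case they vanish because no chain leads from $y$ to $c$. Therefore
\[
e_sQ_n=\bigoplus_{y\in Y}\Gamma(s,y)^{\beta_n(y)}.
\]
By~\eqref{eq:betti}, we have $e_sQ_3=0$, so that $\partial$ is bijective. By minimality, $\partial$ is the right multiplication by a matrix with entries in the radical of $\Gamma$.

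Suppose that $\beta_1(y)$ and $\beta_2(y)$ are both positive for some $y\in Y$, and recall that $\Gamma(s,y)\neq0$. Since $\partial$ is surjective, there is a $y'\in Y$ with $y'\to y$. Since $\partial$ is injective, there is a $y''\in Y$ with $y\to y''$ and $\beta_1(y'')>0$. The last inequality implies $y''\to c$, whence $y''\in W$. The chain $y'\to y\to y''$ contradicts (T2). So, for each $y\in Y$, one of $\beta_1(y)$ and $\beta_2(y)$ is zero. By~\eqref{eq:betti}, the restrictions of $\beta_1$ and $\beta_2$ to $Y$ are the characteristic functions of $V$ and of $U$. Thus $\partial$ is a bijection of the form~\eqref{eq:test}.

b) For $t\in\TT$, consider the $\Gamma$-$F$-bimodule $P_t=\bigoplus_{u\in U_t}\Gamma e_u$. Since $s_t$ is a source, $e_{s_t}P_t$ is a subbimodule. Let $Z_t$ be the quotient and let $\zeta_u\in Z_t$ be the class of $e_u$. Form the triangular matrix algebra
\[
\Gamma'=\left[\begin{array}{cc}\Gamma&\bigoplus_tZ_t\\0&\prod_tF\end{array}\right]
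\]
and call its new vertices $z_t$. Right multiplication by the $\gamma_{uv}$ and the $\zeta_u$ defines a morphism of $\Gamma'$-$F$-bimodules
\[
P_t=\bigoplus_{u\in U_t}\Gamma'e_u\to\Gamma'e_{z_t}\oplus\bigoplus_{v\in V_t}\Gamma'e_v.
\]
It is injective: on $e_xP_t$ with $x\neq s_t$, its first component is injective, and on $e_{s_t}P_t$, its second component is the bijection~\eqref{eq:test}. Let $L_t$ be its cokernel. Form the algebra
\[
\Lambda=\left[\begin{array}{cc}\Gamma'&\bigoplus_tL_t\\0&\prod_tF\end{array}\right]
\]
and call its new vertices $c_t$. By~\eqref{eq:theta}, its Cartan matrix is $C$. It has finite global dimension because it is triangular with diagonal blocks of finite global dimension. The simple left module at $c_t$ has the projective resolution
\[
0\to\bigoplus_{u\in U_t}\Lambda e_u\to\Lambda e_{z_t}\oplus\bigoplus_{v\in V_t}\Lambda e_v\to\Lambda e_{c_t}.
\]
Hence, for $x\in I$, we have
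\begin{equation}\label{eq:support}
T^\Lambda(x,c_t)\neq0\ \Longrightarrow\ x\in U_t\cup V_t.
\end{equation}

Let $B$ be the product of $\Lambda$ and of one copy of $F$ for each $r=r_{t,x}$. Let $M$ be the $B$-bimodule which is annihilated by the radical on both sides and whose only non-zero components are $e_{c_t}Me_r=F$ and $e_rMe_x=F$. The trivial extension $A=B\oplus M$ has Cartan matrix $\wC(m)$. Decompose the right hand side of~\eqref{eq:trivial} according to the sequences of vertices at which the tensor products are taken. If $r_{t,x}$ and $r_{t',x'}$ are successive visits to the vertices of type $r$ in a non-zero summand, then $T^\Lambda(x,c_{t'})\neq0$. By~\eqref{eq:support}, the vertex $x$ lies in $U_{t'}\cup V_{t'}$. In particular, it is not a source, so it lies in $X_t$. By (T3), we must have $x'=s_{t'}$. Since this is a source, the same argument shows that no third visit can follow. Thus only finitely many terms of~\eqref{eq:trivial} are non-zero, and $A$ has finite global dimension.
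\end{proof}

\section{Universality}

Let $\MM$ be a matroid of rank $n\geq1$ on a finite set $E$, and let $\HH$ be the set of its hyperplanes, see \cite{Oxley}. A \textit{representation} of $\MM$ over a division algebra $F$ is a family $(v_e)_{e\in E}$ in the right vector space $F^n$ such that an $n$-element subset of $E$ is a basis of $\MM$ exactly when the corresponding vectors form a basis of $F^n$. For a basis $B$ of $\MM$, let $\HH_B$ be the set of the $n$ hyperplanes spanned by the sets $B\setminus\{e\}$, $e\in B$. Each hyperplane belongs to some $\HH_B$.

Put $I=\{s\}\sqcup E\sqcup\{o\}\sqcup\HH$. Let $G$ be the unitriangular matrix whose non-zero off-diagonal entries are
\[
G_{so}=n,\qquad G_{se}=G_{sH}=G_{eo}=G_{oH}=1,\qquad G_{eH}=1\ \text{ if }e\notin H,
\]
where $e\in E$ and $H\in\HH$. For each basis $B$, consider the quadruples
\[
(s,B,\{o\},\emptyset)\qquad\text{and}\qquad(s,\{o\},\HH_B,E).
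\]
They satisfy (T1). The only chains of length $2$ starting in $D(s)$ are the chains $e\to o\to H$. For the first quadruple these do not end in $W=\{s,o\}\cup E$, and for the second they start in $X=E$. So (T2) holds. Condition (T3) holds because $E$ meets $U\cup V$ only for quadruples of the first kind. We denote the matrices associated with this system of tests by $\wC_\MM(m)$.

Suppose that $(v_e)$ is a representation of $\MM$ over a division algebra $F$ of dimension $m$ over $k$. For $H\in\HH$, choose a linear form $\varphi_H:F^n\to F$ whose kernel is spanned by the $v_e$, $e\in H$. Let $\Gamma_0$ be the path algebra over $F$ of the quiver with arrows $e\to o$ and $o\to H$, modulo the paths $e\to o\to H$ with $e\in H$. The $v_e$ and the $\varphi_H$ define a right $\Gamma_0$-module $N$ with components $F$ at $e$, $F^n$ at $o$ and $F$ at $H$. The algebra
\[
\Gamma=\left[\begin{array}{cc}k&N\\0&\Gamma_0\end{array}\right]
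\]
has Cartan matrix $G$ and is triangular, so it has finite global dimension. It passes all tests, with the arrows as the elements $\gamma_{uv}$. Hence part b) of Theorem~\ref{thm:tests} applies to it.

Conversely, let $\Gamma$ be any elementary $k$-algebra with Cartan matrix $G$ which passes all tests. The space $\Gamma(s,o)$ has dimension $n$. Let $v_e\in\Gamma(s,o)$ be the product of basis vectors of $\Gamma(s,e)$ and $\Gamma(e,o)$. Let
\[
\varphi_H:\Gamma(s,o)\to\Gamma(s,H)\cong k
\]
be the right multiplication by a basis vector of $\Gamma(o,H)$. If $e\in H$, then $\Gamma(e,H)=0$, and associativity gives $\varphi_H(v_e)=0$. By the tests of the first kind, each basis of $\MM$ yields a basis of $\Gamma(s,o)$. By the tests of the second kind, each $\varphi_H$ is non-zero. An $n$-element subset of $E$ which is not a basis is contained in a hyperplane $H$, so its vectors lie in the kernel of $\varphi_H$ and are linearly dependent. Thus $(v_e)$ is a representation of $\MM$ over $k$. Together with Corollary~\ref{cor:tests}, this proves

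\begin{theo}\label{thm:matroid}
For every field $k$, the matrix $\wC_\MM(1)$ lies in $\CC(k)$ if and only if $\MM$ is representable over $k$.
\end{theo}

For example, the projective plane over $\mathbb{F}_p$ gives a matrix which lies in $\CC(k)$ exactly when $k$ has characteristic $p$. Moreover, by \cite{Sturmfels}, an algorithm deciding the representability of matroids over $\mathbb{Q}$ exists if and only if Hilbert's tenth problem over $\mathbb{Q}$ is decidable. So an algorithm deciding membership in $\CC(\mathbb{Q})$ would solve that problem.

Define the \textit{characteristic set} of a square matrix $C$ as the set of characteristics of the fields $k$ with $C\in\CC(k)$. If $C$ has non-negative entries and positive diagonal, the structure constants of the elementary algebras $S\oplus J$ with $\dim e_xJe_y=C_{xy}-\delta_{xy}$ form an affine scheme of finite type over $\Z$. It is defined by associativity and by the vanishing of the $(1+\dim J)$th power of $J$. Over this scheme, the bar complex is a complex of free modules of finite rank. Hence, for each $n$, the points where $T_n$ vanishes form an open subset, and so do the points of finite global dimension. By Chevalley's theorem, the image of this subset in $\operatorname{Spec}\Z$ is constructible. Thus a characteristic set is either a finite set of primes or contains $0$ and almost all primes. Conversely, by theorems of Kahn \cite{Kahn} and Reid, each set of one of these two kinds is the set of characteristics of the fields over which some matroid is representable, see \cite[Section~6.8]{Oxley}. From Theorem~\ref{thm:matroid}, we deduce

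\begin{theo}\label{thm:char}
The characteristic sets of matrices are exactly the finite sets of primes and the sets consisting of $0$ and all but finitely many primes.
\end{theo}

Next, take for $F$ the real quaternions. Pappus' theorem fails in the projective plane over $F$ and holds over every field. Hence some nine points of this plane form a matroid $\MM$ which is representable over $F$ but over no field. By part b) of Theorem~\ref{thm:tests}, the matrix $\wC_\MM(4)$ is the Cartan matrix of a real algebra of finite global dimension. If it belonged to $\CC(k)$, then part a) and the argument preceding Theorem~\ref{thm:matroid} would give a representation of $\MM$ over $k$. We have shown

\begin{theo}\label{thm:nonsplit}
There is a finite-dimensional real algebra of finite global dimension whose Cartan matrix does not lie in $\CC(k)$ for any field $k$.
\end{theo}

Finally, we turn to gradings. Let $k$ be any field. Consider the quiver with vertices $o$ and $p_i$, $a_i$, $b_i$, where $i\in\Z/8$, and with arrows
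\[
p_i\to p_{i+1},\qquad a_i\to p_i,\qquad b_i\to p_i,\qquad a_i\to o,\qquad b_i\to o.
\]
Let $\Gamma_0$ be its path algebra modulo the paths $p_i\to p_{i+1}\to p_{i+2}$ with $i\neq0$. For $i\neq 0$, the first syzygy of the simple right module at $p_i$ is the simple at $p_{i+1}$. All other simple right modules have projective dimension at most $1$. So $\Gamma_0$ has finite global dimension. Its Cartan determinant is $1$ by \cite{Wilson}. Put
\[
D_i=\{a_i,\,p_i,\,p_{i+1},\,b_{i+1},\,o\},\qquad D'_i=\{a_i,\,b_i,\,p_i,\,o\}.
\]
For each of these sixteen sets $D$, let $N_D$ be the right $\Gamma_0$-module which is $k$ at the vertices of $D$ and zero elsewhere, and on which each arrow with both ends in $D$ acts by the identity. The algebra
\[
\Gamma=\left[\begin{array}{cc}\prod_Dk&\bigoplus_DN_D\\0&\Gamma_0\end{array}\right]
\]
has finite global dimension. Its Cartan matrix $G$ does not depend on $k$, and its new vertices are sources $s_D$ with $D(s_D)=D$. For each $D$ and each arrow from $u$ to $v$ of the quiver with $u,v\in D$, consider the quadruple
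\[
(s_D,\{u\},\{v\},X),\qquad
X=\begin{cases}\{a_i\}&\text{if }D=D_i\text{ and }v=p_{i+1},\\ \emptyset&\text{otherwise.}\end{cases}
\]

These quadruples satisfy (T1). To check (T2), let $y\to y'\to y''$ be a chain with $y\in D$ and $G_{y''v}>0$. Then $y'$ and $y''$ are among the $p_i$, and so $v=p_j$ for some $j$. Give the vertices $p_i$, $a_i$, $b_i$ the position $i$. A non-zero path of $\Gamma_0$ contains at most two arrows of the oriented cycle, and a path from $y'$ to $y''$ contains at least one. Hence, in passing from $y$ through $y'$ and $y''$ to $v$, the position advances by at least $1$ and at most $6$. Since $y$ and $v$ both lie in $D$, this advance is congruent to $0$ or $\pm1$ modulo $8$. So it equals $1$, and the step from $y$ to $y'$ contributes nothing to it. This forces $D=D_{j-1}$ and $y=a_{j-1}$, that is, $y\in X$. Thus (T2) holds. If $a_i$ belongs to $U\cup V$ for one of the tests, then $D$ is $D_i$ or $D'_i$ and $v$ is $p_i$ or $o$, so that $X$ is empty. Thus (T3) holds as well. The algebra $\Gamma$ passes all these tests. By Corollary~\ref{cor:tests}, the associated matrix $\wC(1)$ lies in $\CC(k)$.

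Suppose that $\wC(1)$ is the Cartan matrix of a positively graded elementary algebra $A$ of finite global dimension. We may choose the idempotents $e_x$ in degree $0$. If $x\neq y$ and $A(x,y)$ is one-dimensional, then it is concentrated in a single degree $d(x,y)>0$. For each of the tests, the spaces $A(s_D,u)$, $A(u,v)$ and $A(s_D,v)$ are one-dimensional. By part a) of Theorem~\ref{thm:tests}, the product of the first two is the third, so that
\[
d(s_D,v)=d(s_D,u)+d(u,v).
\]
The four equations for $D'_i$ show that
\[
d(a_i,p_i)-d(a_i,o)=d(b_i,p_i)-d(b_i,o).
\]
Call this number $h_i$. The five equations for $D_i$ then give $d(p_i,p_{i+1})=h_{i+1}-h_i$. Summing over $i\in\Z/8$, we find that a sum of eight positive numbers vanishes. This contradiction proves

\begin{theo}\label{thm:graded}
There is a matrix which lies in $\CC(k)$ for every field $k$, but which is not the Cartan matrix of any positively graded elementary algebra of finite global dimension over any field.
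\end{theo}

\end{document}
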